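\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Main Theorem}
\newcommand\fq{\mathbb{F}_q}
\newcommand\cF{\mathcal{F}}
\newcommand\cD{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}

\title{On the classification of algebraic ovoids of hyperbolic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The existence of ovoids of $Q^+(2m+1,q)$ has been under investigation for more than forty years. It is undecided for $m=3$ when $q\equiv1\pmod 6$ is not a prime, and no example is known for $m\ge4$. Every ovoid is described by $m$ polynomials in $m$ variables. We prove that if their degree is at most $q^{1/9}-1$ then $m\le3$, and that for $m=3$ and characteristic at least $5$ the ovoid is Kantor's unitary ovoid. Earlier work on $Q^+(7,q)$ reached degree $3$. We then dispense with the parametrization: for $m\geq3$, characteristic at least $5$ and $q$ large, the unitary threefold is the only irreducible $m$-dimensional variety of bounded degree that carries a positive proportion of an ovoid. As an application, no first-order formula defines ovoids for infinitely many $q$ in the open cases.
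\end{abstract}

\section{Introduction}

Let $q$ be a power of the prime $p$, and let $V$ be a vector space of dimension $2m+2$ over $\fq$ with the quadratic form
\[Q=X_0X_\infty+X_1Y_1+\cdots+X_mY_m .\]
Write $B(a,b)=Q(a+b)-Q(a)-Q(b)$. The singular points form the hyperbolic quadric $Q^+(2m+1,q)$, and its maximal subspaces are its \emph{generators}.

\begin{definition}
A \emph{partial ovoid} of $Q^+(2m+1,q)$ is a set of pairwise non-orthogonal points of the quadric. It is an \emph{ovoid} if it meets every generator, or equivalently if it has $q^m+1$ points.
\end{definition}

Ovoids abound for $m\le2$; for $m=2$ they correspond to line spreads of $\mathrm{PG}(3,q)$. For $m=3$ they correspond, by triality, to spreads of $Q^+(7,q)$. They exist when $q\equiv0,2\pmod3$, when $q$ is even \cite{Kantor}, and when $q$ is a prime \cite{CKW,Moorhouse}. All the other values of $q$, starting with $25$, are open. For $m\ge4$ no ovoid is known. We refer to \cite{DKM} for a survey.

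Up to equivalence, every ovoid has the form
\[O(f)=\{(1,x,f(x),-x\cdot f(x)) : x\in\fq^m\}\cup\{(0,\dots,0,1)\},\]
where $f=(f_1,\dots,f_m)$ is a polynomial map. The set $O(f)$ is an ovoid exactly when
\begin{equation}\label{eq:ovoid}
B_f(x,y):=(x-y)\cdot\big(f(x)-f(y)\big)\neq0\qquad\text{for all }x\ne y\text{ in }\fq^m .
\end{equation}
We put $\deg f=\max_i\deg f_i$.

Bartoli and Durante \cite{BD} introduced the study of the hypersurface $B_f=0$ by Lang--Weil estimates, and used it to classify the ovoids of $Q(4,q)$ of low degree. Their method was applied to $Q^+(5,q)$ and $Q(6,q)$ in \cite{BDG5,BDG6}. For $Q^+(7,q)$ it was carried out by Bartoli, Durante, Grimaldi and Timpanella \cite{BDGT} under the assumption $\deg f\le3$. In higher dimension the basic non-existence result comes from a $p$-rank bound.

\begin{theorem}[\cite{BM}]\label{th:BM}
If $Q^+(2m+1,q)$ has an ovoid, then $p^m\le\binom{p+2m}{2m+1}-\binom{p+2m-2}{2m+1}$. In particular, there are no ovoids if $m\ge4$ and $p\le3$.
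\end{theorem}

For fixed $m$ this bound excludes only finitely many $p$, and for $m=4$ it excludes no $p\geq5$.

To state our result we recall Kantor's example. Let $p\ge5$ and let $\cF\subset\mathbb P(\mathfrak{sl}_3)$ be the variety of matrices of rank one and trace zero. It is the variety of point-line flags of the projective plane, and it lies on the quadric $\tr(M^2)=0$. The Hermitian matrices over $\mathbb F_{q^2}$ give an $\fq$-structure on $\mathfrak{sl}_3$ for which $\cF$ has $q^3+1$ rational points, pairwise non-orthogonal. If $q\equiv2\pmod3$ the quadric is hyperbolic and these points form the \emph{unitary ovoid} \cite{Kantor}. We call $\cF$ with this structure, or any image of it under a similarity defined over $\fq$, a \emph{unitary threefold}.

\begin{theorem*}
Let $m\ge3$.
\begin{enumerate}
\item Suppose that $O(f)$ is an ovoid of $Q^+(2m+1,q)$, with $\deg f\le d$ and $q\ge(d+1)^9$. Then $m=3$. If $p\ge5$, then $q\equiv2\pmod3$ and $O(f)$ is a unitary ovoid.
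\item For every $d\geq1$ and $\delta>0$ there is $q_0=q_0(m,d,\delta)$ with the following property. Let $p\geq5$ and $q\ge q_0$. Suppose that a partial ovoid of $Q^+(2m+1,q)$ has at least $\delta q^m$ points on a subvariety of the quadric of dimension $m$ and degree at most $d$. Then $m=3$, $q\equiv2\pmod3$, and some component of the subvariety is a unitary threefold.
\end{enumerate}
\end{theorem*}

In the second part the variety may be reducible and the subset chosen from it is arbitrary. So this part also covers constructions that use rational functions, algebraic functions or distinctions by power residues.

Table \ref{table} lists the known ovoids of $Q^+(7,q)$.

\begin{table}[ht]
\caption{Known ovoids of $Q^+(7,q)$.}\label{table}
\begin{center}
\begin{tabular}{||c c c c||}
\hline
Name & Restrictions & Degree & Ref.\\
\hline\hline
\emph{Desarguesian} & $q$ even & $2$ & \cite{Kantor,BDGT}\\ \hline
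\emph{Unitary} & $q\equiv0,2\pmod 3$ & $3$ & \cite{Kantor,BDGT}\\ \hline
\emph{Ree} & $q=3^{2h+1}$ & of order $\sqrt q$ & \cite{Kantor}\\ \hline
\emph{Dye} & $q=8$ & -- & \cite{Kantor}\\ \hline
\emph{$E_8$-lattice ovoids} & $q$ prime & -- & \cite{CKW,Moorhouse}\\ \hline
\end{tabular}
\end{center}
\end{table}

The first two rows show that the conclusion for $m=3$ fails in characteristics $2$ and $3$. We do not classify the low-degree ovoids of $Q^+(7,q)$ in these characteristics, where existence is known. The last row shows that some hypothesis on the degree is necessary: by the Main Theorem, for primes $p\equiv1\pmod3$ the lattice ovoids meet every threefold of bounded degree in $o(p^3)$ points. For the same reason our result does not settle the existence problems themselves. It shows that they cannot be settled by an algebraic construction of bounded complexity. Our proof does not give an explicit $q_0$.

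We keep the starting point of \cite{BD}, but we do not compare coefficients. We study the singularity that a variety acquires when it is cut by the tangent hyperplane of the quadric at one of its own points. The tools are Gauss maps and fundamental forms in the style of Griffiths and Harris \cite{GH}. Working on the image of the Gauss map lets us handle inseparability, so that no relation between $p$ and the degree is needed.

Section \ref{sec:proof} contains the geometric classification and the first part of the Main Theorem. In Section \ref{sec:dense} we prove the second part, using Tao's algebraic regularity lemma, and apply it to definable ovoids.

\section{Proof of the main theorem}\label{sec:proof}

We first isolate the geometric consequence of \eqref{eq:ovoid}, in a form that will also serve in Section \ref{sec:dense}.

Let $F_0$ be a field of characteristic different from $2$ and $3$. Let $V$ be a non-degenerate quadratic space of dimension $2m+2$ over $F_0$, with $m\ge3$. Let $X$ be an absolutely irreducible $m$-dimensional subvariety of the quadric, defined over $F_0$. We use the same letter for a point and for a vector spanning it.

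For a smooth point $y$ of $X$, let $T_y\subset V$ be the $(m+1)$-dimensional subspace corresponding to the projective tangent space. Let $r$ be the rank of $Q$ on $T_y$ for general $y$, and let $X^\circ$ be the set of smooth points where this rank is attained. For $y\in X^\circ$ put
\[R_y=T_y\cap T_y^\perp .\]
This is a totally singular subspace of dimension $m+1-r$ containing $y$. The form $Q$ has rank $r$ on $T_y^\perp$ as well.

Fix a point $x$ of $X$ that is generic over $F_0$, with coordinates in an algebraically closed field $K$. Fix a group $G$ of automorphisms of $K$ that fix $F_0(x)$ pointwise. Let $\Gamma$ be the closure of
\[\{y\in X^\circ : x\in T_y^\perp\}.\]
On $X^\circ$ this is the singular locus of the hyperplane section $X\cap x^\perp$. By a \emph{branch} we mean an irreducible component of a formal germ.

\begin{definition}\label{def:exc}
The variety $X$ is \emph{exceptional} (with respect to $x$ and $G$) if the following hold.
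\begin{enumerate}
\item[(E1)] No branch of $X\cap x^\perp$ at $x$ is $G$-invariant.
\item[(E2)] If $r\le2$, then $\Gamma$ contains no $G$-invariant irreducible subvariety of positive dimension through $x$.
\end{enumerate}
\end{definition}

By taking Zariski closures, (E2) also forbids $G$-invariant irreducible formal subgerms of positive dimension. The link with ovoids is provided by an explicit form of the Lang--Weil estimate \cite{LW}.

\begin{theorem}[{\cite[Theorem 7.1]{CM}}]\label{th:CM}
Let $Y$ be an absolutely irreducible affine $\fq$-variety of dimension $e>0$ and degree $\Delta$. If $q>2(e+1)\Delta^2$, then
\[\big|\#Y(\fq)-q^e\big|\le(\Delta-1)(\Delta-2)q^{e-1/2}+5\Delta^{13/3}q^{e-1}.\]
\end{theorem}

\begin{theorem}\label{th:link}
Let $p\geq5$, and let $O(f)$ be an ovoid of $Q^+(7,q)$ with $\deg f\le d$ and $q\ge(d+1)^9$. Let $X$ be the closure of the image of $y\mapsto(1,y,f(y),-y\cdot f(y))$. Then $X$ is exceptional, for $F_0=\fq$, $K=\overline{\fq(x)}$ and $G=\mathrm{Aut}(K/\fq(x))$.
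\end{theorem}
\begin{proof}
If (E1) or (E2) fails, then $X\cap x^\perp$ contains a $G$-invariant irreducible subvariety of positive dimension through $x$. It is the generic fibre, over the first factor, of an absolutely irreducible $\fq$-variety $Y\subset\mathbb A^3\times\mathbb A^3$. We have $\dim Y\geq4$, and $B_f$ vanishes on $Y$.

Let $U$ be an absolutely irreducible factor of $B_f$ vanishing on $Y$. If the hypersurface $U=0$ is defined over $\fq$, replace $Y$ by it. Otherwise $Y$ is a component of the intersection of $U=0$ with a conjugate hypersurface, and $\deg U\le(d+1)/2$. In both cases $Y$ has dimension $e\in\{4,5\}$ and degree at most $(d+1)^2/2$. Theorem \ref{th:CM} gives $\#Y(\fq)\ge q^e/2>q^3$. Hence $Y$ has a rational point off the diagonal, against \eqref{eq:ovoid}.
\end{proof}

From here to Theorem \ref{th:flag} we assume that $X$ is exceptional. Since $x$ is generic, a closed condition defined over $F_0$ that holds at $x$ holds identically, and may be differentiated.

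\begin{proposition}\label{pr:rank}
We have $r\le1$, and $\Gamma$ has dimension at least $m-2$ at $x$.
\end{proposition}
\begin{proof}
For singular vectors we have $B(x,y)=-Q(y-x)$. So the local equation of $X\cap x^\perp$ at $x$ has no linear term, and its quadratic term has rank $r$. By (E1) there are at least two branches, whence $r\le2$. Two branches meet in dimension at least $m-2$, and their intersection lies in $\Gamma$.

If $r=2$, two partial derivatives of the local equation have independent linear terms. The germ of $\Gamma$ is then smooth of dimension $m-2\geq1$, against (E2).
\end{proof}

As $r\le1$, the singular vectors of $T_y$, and also those of $T_y^\perp$, are exactly the vectors of $R_y$. In particular $\Gamma\cap X^\circ=\{y:x\in R_y\}$. Consider the Gauss map
\[\rho:X^\circ\to X^*,\qquad y\mapsto R_y,\]
where $X^*$ is the closure of the image in the Grassmannian. A tangent vector $\xi$ to $X^*$ at $R$ is a linear map $R\to V/R$ such that $B(\xi a,b)$ is an alternating form on $R$. Let $T^*$ be the tangent space of $X^*$ at $R_x$, and put $\Gamma^*=\{R\in X^*:x\in R\}$.

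\begin{proposition}\label{pr:gauss}
The map $\rho$ is generically finite, and the evaluation map $T^*\to V/R_x$, $\xi\mapsto\xi x$, has rank at most one.
\end{proposition}
\begin{proof}
The fibre of $\rho$ through $x$ lies in $\Gamma$. Since $x$ is generic, exactly one component of this fibre passes through $x$. By (E2) it is a point, so $\rho$ is generically finite.

Near $x$, therefore, $\rho$ is a finite purely inseparable map followed by an \'etale one. It induces a $G$-equivariant, dimension-preserving bijection on irreducible formal subgerms. Thus $\Gamma^*$ has dimension at least $m-2$ at $R_x$, and it has no $G$-invariant irreducible subgerm of positive dimension.

The Zariski tangent space at $R_x$ of the scheme defined by $x\in R$ is the kernel of the evaluation map. If that map had rank at least two, $\Gamma^*$ would be smooth of dimension $m-2$ at $R_x$, a contradiction.
\end{proof}

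Choose a local lift $y$ of $X$ to $V$. For a vector field $u$ write $\dot u=\partial_uy$. Let $\cD$ be the distribution of the vectors $u$ with $\dot u\in R_y$. For a section $a$ of $R$ we have $d\rho(u)a=\partial_ua\bmod R$.

For $u,v,w\in\cD$, the expression $B(\partial_u\dot v,\dot w)$ is skew in $v,w$. It is also symmetric in $u,v$, because $\partial_u\dot v-\partial_v\dot u$ lies in $T_y\subset R_y^\perp$. So it vanishes. Since $R$ is spanned by $y$ and the vectors $\dot v$, we obtain
\begin{equation}\label{eq:iso}
B(\partial_ua,b)=0\qquad\text{for $u\in\cD$ and sections $a,b$ of $R$.}
\end{equation}

\begin{proposition}\label{pr:r1}
We have $r=1$.
\end{proposition}
\begin{proof}
Suppose that $r=0$. Then $R=T=R^\perp$, so $d\rho=0$ by \eqref{eq:iso}. Hence every vector field on $X$ annihilates the functions that come from $X^*$.

Choose local frames on $X^*$. The $2\times2$ minors of the map $\xi\mapsto\xi a$ are quadratic forms $\Phi$ in $a\in R$ whose coefficients are such functions. We write $\Phi$ for the polar form too. Proposition \ref{pr:gauss} says that $\Phi(y,y)=0$. The vectors $y$ and $\dot u$ span $R$, so one differentiation gives $\Phi(y,R)=0$, and a second gives $\Phi=0$.

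So for any $\xi,\xi'\in T^*$ the vectors $\xi a$ and $\xi'a$ are dependent for every $a\in R_x$. Two linear maps with this property are proportional or have their images in a common line. A non-zero element of $T^*$ is an alternating form on $R_x$, and so has rank at least two. Therefore $\dim T^*\le1$, whereas $\dim T^*=m$.
\end{proof}

Now $R^\perp/R$ is a non-degenerate plane. On the formal neighbourhood of $x$ choose a vector field $\varepsilon$ such that $e=\dot\varepsilon$ satisfies $B(e,e)=1$. Choose also a section $n$ of $R^\perp$ with $B(e,n)=0$ and $B(n,n)=1$. Since $d\rho(\varepsilon)y=e$, the image of the evaluation map is spanned by $e$. By \eqref{eq:iso} we can write
\[\partial_u\dot v\equiv h(u,v)\,n+\omega(u,v)\,e\pmod R\qquad(u,v\in\cD).\]
The form $h$ is symmetric. Moreover
\[\omega(u,v)=-B(\dot v,\partial_ue)=-B(\partial_\varepsilon\dot u,\dot v),\]
so $\omega$ is alternating and $[u,v]\equiv2\omega(u,v)\varepsilon\pmod\cD$. By \eqref{eq:iso},
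\begin{align*}
0&=\partial_vB(\partial_u\dot u,\dot v)-\partial_uB(\partial_v\dot u,\dot v)\\
&=B(\partial_{[v,u]}\dot u,\dot v)+B(\partial_u\dot u,\partial_v\dot v)-B(\partial_v\dot u,\partial_u\dot v).
\end{align*}
The first term on the last line equals $2\omega(u,v)^2$, and we obtain the Gauss equation
\begin{equation}\label{eq:gauss}
h(u,u)h(v,v)-h(u,v)^2+3\,\omega(u,v)^2=0 .
\end{equation}

\begin{proposition}\label{pr:h}
The form $h$ has rank at least two.
\end{proposition}
\begin{proof}
Suppose not. Then $\omega=0$ by \eqref{eq:gauss}, since the characteristic is not $3$. Hence $d\rho(u)=0$ for $u\in\ker h$.

Let $\xi$ be a vector field and $b$ a section of $R$, both defined on $X^*$. As $\xi y\in\langle e\rangle$, we have $B(\xi y,b)=0$. Differentiating along $u\in\ker h$ gives $B(\xi\dot u,b)=0$. So the radical of the alternating form $B(\xi a,b)$ has codimension at most one in $R$, and the form is zero.

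Thus $B(\partial_\xi a,b)=0$ identically on $X^*$, and every $\xi$ maps $R$ into $R^\perp/R$. Differentiate this identity along a second field $\xi'$ and antisymmetrize. The term containing $[\xi,\xi']$ vanishes, and we are left with
\begin{equation}\label{eq:flat}
B(\xi a,\xi'b)=B(\xi'a,\xi b)\qquad(\xi,\xi'\in T^*,\ a,b\in R_x).
\end{equation}
Let $T_0\subset T^*$ be the kernel of the evaluation map; it has dimension $m-1\ge2$. Take $\xi\in T_0$, $\xi'=d\rho(\varepsilon)$ and $a=x$ in \eqref{eq:flat}. This gives $B(e,\xi b)=0$, so $\xi b=\lambda_\xi(b)n$ for a linear form $\lambda_\xi$. For $\xi,\xi'\in T_0$, equation \eqref{eq:flat} now says that $\lambda_\xi$ and $\lambda_{\xi'}$ are proportional. Hence $\dim T_0\le1$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:node}
We have $m=3$ and $\omega\neq0$. The scheme $\{y:x\in R_y\}$ is a curve with an ordinary node at $x$, and its tangents are the two directions $u\in\cD$ with $h(u,u)=0$.
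\end{proposition}
\begin{proof}
Extend the vectors $e$ and $n$ at $x$ to local sections $\tilde e$ and $\tilde n$ of $R^\perp$ on $X^*$. The functions $B(x,\tilde e)$ and $\varphi=B(x,\tilde n)$ vanish on $\Gamma^*$. Their derivatives at $R_x$ in a direction $\xi$ are $-B(\xi x,e)$ and $-B(\xi x,n)=0$. So the first function defines a smooth hypersurface $\Sigma$ whose tangent space contains $d\rho(\cD)$, while $\varphi$ has no linear term.

On $X$ we have $\varphi\circ\rho=B(x-y,\tilde n)$. Its second derivative at $x$ along $u\in\cD$ is
\[-B(\partial_u\dot u,n)-2B(\dot u,\partial_u\tilde n)=h(u,u).\]
By Proposition \ref{pr:h}, the quadratic term of $\varphi|_\Sigma$ has rank at least two. So the germ $\{\varphi=0\}\subset\Sigma$, of dimension $m-2$, is either irreducible or the union of two smooth transversal branches.

This germ contains $\Gamma^*$, which has dimension at least $m-2$ and no $G$-invariant branch of positive dimension. So there are two branches, and both lie in $\Gamma^*$. Their intersection is smooth, $G$-invariant and of dimension $m-3$. Hence $m=3$.

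Now $h$ is non-degenerate on the plane $\cD$. It follows that $d\rho$ is injective, and that $\omega\ne0$ by \eqref{eq:gauss}. The scheme in the statement is contained in the reduced nodal curve just found and contains both of its branches, so the two coincide near $x$.
\end{proof}

For general $y\in X$, call \emph{null lines} the two lines through $y$ in the directions $u\in\cD$ with $h(u,u)=0$. They span $R_y$.

\begin{proposition}\label{pr:lines}
The null lines through a general point lie on $X$. Each of them is also a null line at a general one of its points.
\end{proposition}
\begin{proof}
In this proof $x$ is allowed to vary. Let $Z$ be the union of those components of the closure of $\{(x,y):x\in R_y\}$ that contain the diagonal. By Proposition \ref{pr:node} they have dimension $4$, and their projection to the first factor is separable.

On $Z$ both $B(x,y)$ and its differential in $y$ vanish. By separability its differential in $x$ vanishes too, that is, $y\in R_x$. So $Z$ is invariant under the exchange of the two factors.

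Let $(x,y)$ be a general point of a component of $Z$, and let $u$ be tangent at $y$ to the curve $Z_x=\{y':(x,y')\in Z\}$. This curve lies in the plane $\mathbb P(R_x)$, so $\dot u\in R_x$. Being a singular vector of $T_y$, the vector $\dot u$ also lies in $R_y$. If $x,y,\dot u$ were independent we would have $R_x=R_y$, and $\rho$ would contract a component of $Z_x$. This contradicts Proposition \ref{pr:gauss}. Hence $\dot u\in\langle x,y\rangle$.

As $x\in R_{y'}$ all along $Z_x$, we have $d\rho(u)x=0$. Also $d\rho(u)y=0$, and therefore $d\rho(u)\dot u=0$. So $h(u,u)=0$, and $xy$ is a null line at $y$. By the symmetry of $Z$ it is a null line at $x$ as well. Thus the nodal curve $Z_x$ consists of the two null lines through $x$.
\end{proof}

\begin{theorem}\label{th:flag}
If $X$ is exceptional then $m=3$, and over the algebraic closure there is a similarity from $\mathfrak{sl}_3$, with the form $\tr(M^2)$, onto $V$ that maps $\cF$ onto $X$.
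\end{theorem}
\begin{proof}
Let $\widetilde X$ be an irreducible component of the variety of triples $(y,\lambda_1,\lambda_2)$, where $y$ is a general point of $X$ and $\lambda_1,\lambda_2$ are its null lines in some order. We say that $\lambda_i$ has type $i$. By Proposition \ref{pr:lines}, $\widetilde X$ is birationally fibred by the lines of type $i$ over a surface $Y_i$, which we take normal and projective.

Say that two lines of different types \emph{meet} if they pass through a common point of $\widetilde X$. They then lie in a common $R_y$, and so are orthogonal. No surface through a general point is covered by lines of both types, because it would be an integral surface of $\cD$, and $\omega\ne0$.

Let $\alpha$ be a general line of type $1$. The lines of type $2$ meeting $\alpha$ sweep out a surface, which by the last remark dominates $Y_1$. So any two general lines $\alpha,\alpha'$ of type $1$ meet a common line of type $2$. The same holds with the types exchanged.

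The point $w$ where this transversal meets $\alpha$ is orthogonal to $\alpha'$. Since $B$ is not identically zero on $X\times X$, it is the only point of $\alpha$ orthogonal to a general point of $\alpha'$. Therefore the linear projection
\[g_\alpha:\widetilde X\dashrightarrow\alpha,\qquad y\mapsto\alpha\cap y^\perp,\]
is non-constant and factors through $Y_1$.

For a line $\nu$ of type $2$, let $C_\nu\subset Y_1$ be the irreducible curve of the lines meeting $\nu$. The fibre of $g_\alpha$ over a general point $w$ is $C_\nu$, where $\nu$ is the line of type $2$ through $w$. The map $g_\alpha$ cannot be constant on the lines of both types, so it has degree one on a general line of type $2$. In particular its general fibre is reduced. Hence the curves $C_\nu$ with $\nu$ meeting $\alpha$ form a linear pencil on $Y_1$, parametrized linearly by $\alpha$.

Two general curves $C_\nu$ belong to a common such pencil. So the curves $C_\nu$ are linearly equivalent, and the closure of their family in the complete linear system contains the line joining two of its general points. This closure is thus a linear space. It has dimension at most two and is not a single pencil, so it is a net.

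Let $\phi:Y_1\dashrightarrow\mathbb P^2$ be the map defined by the net. Each $g_\alpha$ is $\phi$ followed by a projection, so $\phi$ maps a general $C_\nu$ birationally onto a line. As $C_\nu$ is the pull-back of that line, $\phi$ is birational. Consider
\[\widetilde X\dashrightarrow\cF,\qquad(y,\lambda_1,\lambda_2)\mapsto\big(\phi(\lambda_1),\phi(C_{\lambda_2})\big).\]
It maps the general lines of the two types birationally onto fibres of the two projections of $\cF$, and so it is birational.

The resulting map $\cF\dashrightarrow X\subset\mathbb P(V)$ has degree one on both kinds of fibre. It is therefore given by sections of $\mathcal O(1,1)$, that is, by a linear map $\mathfrak{sl}_3\to V$. Write flags as pairs $(a,\ell)$ with $\ell(a)=0$. The pull-back of $B$ is a non-zero section of $\mathcal O(1,1)\boxtimes\mathcal O(1,1)$. Since meeting lines are orthogonal, it vanishes on the divisors $\ell'(a)=0$ and $\ell(a')=0$. So it is a constant multiple of
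\[\ell'(a)\,\ell(a')=\tr\big((a\otimes\ell)(a'\otimes\ell')\big).\]
The trace form is non-degenerate on $\mathfrak{sl}_3$, and $\dim V=8$. Hence the linear map is a similarity.
\end{proof}

\begin{lemma}\label{le:forms}
Let $p\ge5$. Let $X\subset Q^+(7,q)$ be defined over $\fq$ and satisfy the conclusion of Theorem \ref{th:flag}. Then either $X(\fq)$ is covered by $q^2+q+1$ lines of the quadric, or $q\equiv2\pmod3$ and $X$ is a unitary threefold.
\end{lemma}
\begin{proof}
The automorphism group of $\cF$ is $\mathrm{PGL}_3\rtimes\mathbb Z/2$. It acts linearly on $\mathfrak{sl}_3$ and preserves the trace form. By Lang's theorem, $\cF$ has two forms over $\fq$. The split one is covered by the $q^2+q+1$ rational fibres of one projection.

The other form is the Hermitian one. There $\tr(M^2)$ is the orthogonal sum of three anisotropic planes, coming from the off-diagonal entries, and the plane of diagonal matrices. The latter is anisotropic exactly when $-3$ is a non-square. So the quadric is hyperbolic exactly when $q\equiv2\pmod3$.
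\end{proof}

The first part of the Main Theorem now follows.

\begin{theorem}\label{th:main1}
Let $O(f)$ be an ovoid of $Q^+(2m+1,q)$, with $m\ge3$, $\deg f\le d$ and $q\ge(d+1)^9$. Then $m=3$. If $p\ge5$, then $q\equiv2\pmod 3$ and $O(f)$ is a unitary ovoid.
\end{theorem}
\begin{proof}
By Theorem \ref{th:BM} we may assume $p\ge5$.

Let $m=3$. By Theorems \ref{th:link} and \ref{th:flag} and Lemma \ref{le:forms}, we have $q\equiv 2\pmod3$, and the $q^3$ affine points of $O(f)$ lie in a unitary ovoid. Every generator through the remaining point of the unitary ovoid must contain the remaining point of $O(f)$. So these two points coincide.

Let $m\ge4$, and consider the quadratic form $I(u)=u\cdot df_0(u)$ on $\fq^m$, where $df_0$ is the differential of $f$ at the origin. Let $L\subset\fq^m$ be any subspace of dimension three. The restriction of $B_f$ to $L\times L$ has the shape \eqref{eq:ovoid}, and so defines an ovoid of $Q^+(7,q)$ of degree at most $d$. The corresponding threefold is similar to $\cF$, which is homogeneous under isometries. So $Q$ has rank one on each of its tangent spaces. In particular $I|_L$ has rank exactly one, for every $L$.

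This forces $I$ to have rank at most one. But then its radical has dimension at least three and contains some $L$, a contradiction.
\end{proof}

\section{Partial ovoids on varieties of bounded degree}\label{sec:dense}

We now show that a variety is exceptional as soon as a positive proportion of its points form a partial ovoid. We need two results on sets definable in the language of rings. The implied constants in them depend only on the formula.

\begin{theorem}[\cite{CDM}]\label{th:CDM}
Let $\theta(v;t)$ be a formula with parameters $t$.
\begin{enumerate}
\item[(a)] There are finitely many pairs $(e,c)$, with $c>0$, such that each non-empty set $\theta(\fq;t)$ has $cq^e+O(q^{e-1/2})$ elements for one of the pairs. The set then lies on a variety of dimension $e$ and bounded degree. For large $q$, the parameters $t$ belonging to a given pair form a uniformly definable set.
\item[(b)] Over a pseudofinite field $F$, a definable set is a finite union of sets $\pi(X'(F))$, where $X'$ is a variety and $\pi$ is a morphism with finite fibres.
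\end{enumerate}
\end{theorem}

The next result is Tao's regularity lemma \cite{Tao}, in the form valid in every characteristic \cite{PS}.

\begin{theorem}\label{th:Tao}
Let $\Omega$ and $E\subset\Omega\times\Omega$ be definable over $\fq$. Then $\Omega$ has a partition into boundedly many definable cells $\Omega_i$ of bounded complexity, and there are numbers $d_{ij}$, such that
\[|E\cap(A\times A')|=d_{ij}|A||A'|+O(q^{-1/4}|\Omega|^2)\qquad\text{for all }A\subset\Omega_i,\ A'\subset\Omega_j .\]
\end{theorem}

\begin{proof}[Proof of the second part of the Main Theorem]
Suppose there are counterexamples with $q\to\infty$. A component that is not defined over $\fq$, or that has dimension less than $m$, carries $O(q^{m-1})$ rational points. After decreasing $\delta$ we may therefore assume that the variety $X$ is absolutely irreducible and defined over $\fq$, and that the partial ovoid $A$ is contained in $X(\fq)$.

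Pass to an ultraproduct, keeping the notation $X$, $A$ and $q$. We obtain a perfect pseudofinite field $F$ of characteristic different from $2$ and $3$. On $X(F)$ we use the Loeb measure given by counting and dividing by $q^m$; the set $A$ has positive measure. Let $K=\overline F$ and $G=\mathrm{Gal}(K/F)$. Let $F_0$ be a countable elementary subfield of $F$ containing the finitely many parameters used below. Almost every $x\in A$ is generic over $F_0$.

We claim that (E1) and (E2) hold for almost every $x\in A$. Granting this, Theorem \ref{th:flag} applies to $X$, and its conclusion transfers to almost all the finite fields. The first alternative of Lemma \ref{le:forms} would give $|A|\le q^2+q+1$. So $q\equiv2\pmod3$ and $X$ is a unitary threefold, a contradiction.

\smallskip
\emph{Condition (E2).} Let $r\le2$. For $y\in X^\circ(F)$, the singular vectors of $T_y^\perp$ form at most two totally singular subspaces, so $T_y^\perp$ contains at most two points of $A$. If (E2) fails at $x$, the Lang--Weil estimate gives at least $q/2$ points $y\in X^\circ(F)$ with $x\in T_y^\perp$. By double counting, this happens for only $O(q^{m-1})$ points $x\in A$.

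\smallskip
\emph{Condition (E1).} Since $|A|>1$, the equation $B=0$ defines a hypersurface of $X\times X$. A $G$-invariant branch at a generic point $x$ lies in the fibre $Y_x=\{y:(x,y)\in Y\}$ of a unique component $Y$ of this hypersurface. That component is defined over $F$ and contains the diagonal. There are finitely many components, so we may fix $Y$.

Put $Y^y=\{x:(x,y)\in Y\}$. For generic $y$ the components of $Y^y$ are conjugate. Let $D$ be one passing through $y$, and let $t\geq1$ be the transcendence degree over $F_0$ of its field of definition.

Suppose that $t=1$. Then $y$ is a generic point of $D$ over that field. As $D\subset y^\perp$, the variety $D$ spans a totally singular subspace. Moreover, $Y$ is the closure of the union of the sets $D\times D$, with $D$ in a one-parameter family. The Zariski closure of an invariant branch at $x$ is then a member of this family that is defined over $F$ and passes through $x$. There are $O(q)$ members defined over $F$, and each contains at most one point of $A$. So such points $x$ form a null set.

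Suppose that $t\ge2$. Then there is a dense open set $X_1\subset X$ such that, for $y\in X_1$, the variety $Y^y$ has dimension $m-1$ and shares a component with $Y^{y'}$ only for $y'\in X_1$ in a subvariety of dimension at most $m-2$. Let $N(y,y')$ be the number of $F$-points of $Y^y\cap Y^{y'}$. By Theorem \ref{th:CDM}(a),
\[N(y,y')=c(y,y')\,q^{m-2}+O(q^{m-5/2})\qquad(y,y'\in X_1(F)),\]
apart from $O(q^{2m-2})$ pairs for which $N=O(q^{m-1})$. Here $c$ takes finitely many values and has definable level sets.

Apply Theorem \ref{th:Tao} to these level sets, and take a common refinement of the partitions of $X_1(F)$. Let $a$ be the function equal on each cell to the density of $A$ in that cell. Put $g=1_A-a$ on $X_1(F)$, and extend $a$ and $g$ by zero. Then $|g|\le1$, and $g$ has sum zero on each cell. Hence
\[\sum_{x\in X(F)}\Big(\sum_{y\in Y_x(F)}g(y)\Big)^2=\sum_{y,y'}N(y,y')g(y)g(y')=o(q^{3m-2}).\]
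So the inner sum is $o(q^{m-1})$ for almost every $x$.

If $x\in A$, then $Y_x$ contains no other point of $A$. Also, almost every $x\in A$ lies in a cell $\Omega$ on which $a$ is not infinitesimal. It follows that, for almost every $x\in A$,
\begin{equation}\label{eq:few}
|Y_x\cap\Omega|=o(q^{m-1}),\qquad\text{where $\Omega$ is the cell containing $x$.}
\end{equation}

By Theorem \ref{th:CDM}(b), applied over $F_0$, there are a morphism $\pi:X'\to X$ with finite fibres and a point $x'\in X'(F)$ such that $\pi(x')=x$ and $\pi(X'(F))\subset\Omega$. Purely inseparable maps are bijective on the points of the perfect field $F$, and $x$ is generic. So we may assume that $\pi$ is \'etale at $x'$.

A $G$-invariant branch of $Y_x$ at $x$ then lifts to a $G$-invariant irreducible germ at $x'$. Its Zariski closure is an absolutely irreducible $F$-variety of dimension $m-1$, which has $(1+o(1))q^{m-1}$ rational points. Their images lie in $Y_x\cap\Omega$, and the fibres of $\pi$ have bounded size. This contradicts \eqref{eq:few}, and the claim is proved.
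\end{proof}

We close with the application announced in the abstract. It concerns any recipe for an ovoid that is expressed, uniformly in $q$, by polynomial equations, logical connectives and quantifiers over $\fq$, with parameters that may depend on $q$.

\begin{corollary}
Fix a formula in the language of rings. There are only finitely many $q$ for which some choice of its parameters defines an ovoid of $Q^+(9,q)$, and the same holds for $Q^+(2m+1,q)$ for each $m>4$. There are only finitely many $q\equiv1\pmod6$ for which some choice of its parameters defines an ovoid of $Q^+(7,q)$.
\end{corollary}
\begin{proof}
By Theorem \ref{th:BM} we may assume $p\geq5$. A definable set of $q^m+1$ points lies, for large $q$, on a variety of dimension $m$ and bounded degree, by Theorem \ref{th:CDM}(a). Intersect this variety with the quadric and apply the second part of the Main Theorem with $\delta=1$.
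\end{proof}

\end{document}
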